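# The second-order cost of active sequential hypothesis testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker chooses sensing actions one at a time in order to identify one of $M$ hypotheses. Each sample costs one unit and a wrong declaration costs $L$. For fixed $M$, the optimal cost is known to first order in $\log L$. We determine the next term for every finite model with bounded log-likelihood ratios. It equals $\kappa\sqrt{\log L}$, where $\kappa\ge 0$ is given by a Gaussian dynamic program. We then introduce an integer, the depth $k$, which is computed by linear programming and controls the remainder. The constant $\kappa$ is positive exactly when $k=1$. When $k=2$, the remainder has exact order $(\log L)^{1/4}$. In general it is $O((\log L)^{2^{-k}})$, and each of these exponents is attained. When $k=\infty$, an explicit policy is optimal up to an additive constant.

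## 1. Introduction

In active sequential hypothesis testing, the statistician decides both when to stop and which experiment to perform next. Chernoff [2] showed that the optimal cost is asymptotically proportional to $\log L$, with a coefficient given by a linear program. Naghshvar and Javidi [13] proved lower and upper bounds that locate the remainder between $-O((\log L)^{2/3})$ and $O((\log L)^{3/4})$. Under an additional equality between information numbers, they showed that it is bounded.

This paper identifies the remainder under the two basic assumptions of [13], with no nondegeneracy condition. Under the true hypothesis, the log-likelihood ratios form a controlled random walk that must reach a distant orthant. Some of its fluctuations can be corrected at no cost by changing the mixture of optimal actions. The others produce a term of order $\sqrt{\log L}$. Corrections also create fluctuations of their own, which leads to the exponents $1/4,1/8,\dots$.

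Section 2 states the problem and reviews related work. Section 3 defines the quantities in the expansion, and Section 4 gives lower and upper bounds. Section 5 combines them into the main result, Theorem 3. Section 6 contains examples and Section 7 discusses limitations. The remaining proofs are in the Appendix.

*Notation.* Logarithms are natural, and $B=\log L$ is assumed large. The all-ones vector is $\mathbf 1$, the unit vectors are $e_j$, and $|\cdot|$ is the Euclidean norm. Vector inequalities and positive parts are coordinatewise. Positive constants $c,C$ may depend on the model and the prior, but not on $L$ or on the grid size $\delta$ introduced below.

## 2. Problem setup and summary of the results

### 2.1. Problem formulation

**Problem (P).** There are $M\ge2$ hypotheses $H_i$, with prior probabilities $\rho_i>0$, and a finite action set $\mathcal A$. Under $H_i$, action $a$ returns a sample with density $q_i^a$, independently of the past. A policy $\pi$ chooses actions adaptively, possibly at random, stops at a time $\tau$, and declares a hypothesis. Its cost is $V_\pi=\mathbb E\tau+L\,\mathrm{Pe}$, where $\mathrm{Pe}$ is the error probability. Let $V^*=\inf_\pi V_\pi$.

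We make Assumptions 1 and 2 of [13] throughout.

**Assumption 1.** For each $i\ne j$, some action $a$ has $D(q_i^a\|q_j^a)>0$.

**Assumption 2.** There is $\xi<\infty$ with $|\log(q_i^a/q_j^a)|\le\xi$ for all $i,j,a$.

Chernoff's information numbers and the remainder are
$$
D_i=\max_{\lambda}\min_{j\ne i}\sum_a\lambda_aD(q_i^a\|q_j^a),\qquad 
\Delta(L)=V^*-\sum_i\rho_i\frac{B}{D_i},
$$
where $\lambda$ ranges over probability distributions on $\mathcal A$.

### 2.2. Overview of the results and summary of the related works

We prove that, in every model,
$$
V^*=\sum_i\rho_i\Big(\frac{B}{D_i}+\kappa_i\sqrt B\Big)+o(\sqrt B).
$$
The depth $k$ refines this expansion as follows.

| Depth | Remainder $\Delta(L)$ |
|---|---|
| $k=1$ | $\sim\kappa\sqrt B$, with $\kappa=\sum_i\rho_i\kappa_i>0$ |
| $k=2$ | $\asymp B^{1/4}$ |
| $3\le k<\infty$ | $O(B^{2^{-k}})$, and this order is attained for every $k$ |
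| $k=\infty$ | $O(1)$ |

For fixed $M$, this sharpens Theorems 1 and 3, Propositions 1 and 2, and Corollary 2 of [13].

The closest earlier work is that of Keener [7] and of Lalley and Lorden [8]. They relate Problem (P) to the control of a random walk and, under further conditions, obtain procedures whose excess cost is bounded. The random-walk viewpoint is theirs, and we claim no priority for bounded remainders in nondegenerate models. The use of a posterior threshold at bounded extra cost goes back to Lorden [11].

When there is only one action, square-root terms caused by tied alternatives were found by Dragalin, Tartakovsky and Veeravalli [3]. Liu and Song [10] recently obtained such an expansion for the minimal expected sample size in multiple testing, again without control of the sampling. For controlled sampling, first-order theory appears in [14] and [1], fixed-horizon bounds in [6], and finite-sample bounds for an elimination rule in [9]. To our knowledge, the coefficient $\kappa$ for general controlled models, the criterion for its vanishing, and the orders $B^{2^{-k}}$ with $k\geq2$ are new.

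Three ingredients have counterparts elsewhere. The Gaussian program is a multiparameter stopping problem in the sense of [12]. Our policy for $k=\infty$ uses the re-solving martingale of Jasin and Kumar [5]. The definition of depth resembles facial reduction, which produces exponents $2^{-k}$ in Sturm's error bounds [16].

## 3. Linear programming and characterization of the second-order term

Fix a hypothesis $i$ and let $J$ be the set of its alternatives. We usually suppress $i$, and expectations in statements about a single hypothesis are taken under $H_i$. For $Z\sim q_i^a$, put
$$
X^a=\Big(\log\frac{q_i^a(Z)}{q_j^a(Z)}\Big)_{j\in J},\qquad d^a=\mathbb EX^a\ge0,\qquad \Sigma^a=\operatorname{Cov}X^a .
$$
Let $S_n$ be the sum of the log-likelihood ratio vectors of the first $n$ samples.

### 3.1. Chernoff's program

Let $P=\{w\ge0: w\cdot d^a\le1\text{ for all }a\}$. This is a polytope by Assumption 1. By duality,
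$$
F(y):=\min\Big\{\sum_at_a:\ t\ge0,\ \sum_at_ad^a\ge y\Big\}=\max_{w\in P}w\cdot y .
$$
Put $T=F(\mathbf 1)=1/D_i$. Let $\Lambda$ and $\Gamma$ be the sets of primal and dual optimizers at $y=\mathbf 1$, and define
$$
h(x)=\max_{w\in\Gamma}w\cdot x .
$$

### 3.2. A Gaussian dynamic program

Let $\Theta=\{\theta\ge0:\theta\le t\text{ for some }t\in\Lambda\}$. Fix $\delta\in(0,1]$, and call an action $a$ *available* at $\theta\in\Theta\cap\delta\mathbb Z^{\mathcal A}$ if $\theta+\delta e_a\in\Theta$. Set $U^\delta(\theta,x)=h(x)$ if no action is available. Otherwise set
$$
U^\delta(\theta,x)=\min_{a\text{ available}}\mathbb E\,U^\delta\big(\theta+\delta e_a,\ x+\sqrt\delta\,G^a\big),\qquad G^a\sim N(0,\Sigma^a). \tag{1}
$$
The recursion has at most $T/\delta$ steps. Write $\kappa_i^\delta=U^\delta(0,0)$.

Let $U^{\delta,B}$ be defined by the same recursion, with $\sqrt\delta\,G^a$ replaced by
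$$
\zeta^a=B^{-1/2}\sum_{l=1}^{\lfloor\delta B\rfloor}(d^a-X^a_l),
$$
where the $X_l^a$ are independent copies of $X^a$. All these value functions have the Lipschitz constant of $h$ in $x$. Also, $\zeta^a\to\sqrt\delta\,G^a$ in the $1$-Wasserstein distance, by the central limit theorem. Backward induction therefore gives
$$
U^{\delta,B}(0,0)\to\kappa_i^\delta\qquad(B\to\infty). \tag{2}
$$

### 3.3. Depth

We treat the slack variables of the program as free actions. A *generator* $g$ is either an action or an index $j\in J$. For an index, set $X^j=d^j=-e_j$.

A *representation* is a nonnegative vector $t$, indexed by generators, with $\sum_gt_gd^g=\mathbf 1$. It is *optimal* if $\sum_{a\in\mathcal A}t_a=T$. Let $\mathcal C_1$ be the union of the supports of the optimal representations. Define recursively
$$
E_r=\operatorname{span}\{d^g:g\in\mathcal C_r\},\qquad 
\mathcal Q_r=\{g\in\mathcal C_r:X^g\in E_r\text{ a.s.}\},
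$$
and let $\mathcal C_{r+1}$ be the union of the supports of the representations supported in $\mathcal Q_r$. Put $E_0=\mathbb R^J$.

Thus $E_r$ consists of the directions in which $\mathcal C_r$ can steer, and $\mathcal Q_r$ consists of the generators whose noise stays in those directions.

**Definition 1.** The *depth* of $H_i$ is $k_i=\sup\{r:\mathcal C_r\ne\emptyset\}$. The depth of the model is $k=\min_ik_i$. We set $2^{-\infty}=0$.

Condition (7) of [13], for hypothesis $i$ and $L>2$, reads
$$
\min_{j\ne i}\max_aD(q_i^a\|q_j^a)=\max_\lambda\min_\alpha\sum_a\lambda_aD\Big(q_i^a\,\Big\|\sum_{j\in J}\alpha_jq_j^a\Big), \tag{3}
$$
where $\alpha$ ranges over distributions on $J$.

**Lemma 1.**

(a) $k_i\in\{1,\dots,M-2\}\cup\{\infty\}$.

(b) $k_i\ge2$ if and only if some $t\in\Lambda$ uses only actions $a$ for which $w\cdot X^a$ is almost surely the same for all $w\in\Gamma$.

(c) $k_i=\infty$ if and only if the support $\mathcal C$ of some optimal representation satisfies $X^g\in\operatorname{span}\{d^{g'}:g'\in\mathcal C\}$ a.s. for all $g\in\mathcal C$. This holds if $\Gamma$ is a single point. It also holds under (3).

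## 4. Performance bounds

Fix a constant $K$ with $K\ge1+\|w\|_1$ for all $w\in P$ and all $i$. For a sampling rule and a stopping time $\sigma$ of finite mean, define the *deficit* and the *excess* by
$$
Y=B\mathbf 1-S_\sigma,\qquad R=\mathbb E\big[\sigma+K\|Y^+\|_\infty\big]-TB .
$$
Let $R_i(B)$ be the infimum of $R$ under $H_i$.

### 4.1. Lower bounds for $V^*$

**Lemma 2.** $\Delta(L)\ge\sum_i\rho_iR_i(B)-C$.

**Theorem 1.** We have $R_i(B)\ge0$. Moreover:

(a) For every $\delta\in(0,1]$, $\ \liminf_{B\to\infty}R_i(B)/\sqrt B\ge\kappa_i^\delta-C\delta^{1/4}$.

(b) If $k_i\le2$, then $R_i(B)\ge cB^{2^{-k_i}}$ for all large $B$.

### 4.2. Upper bounds for $V^*$

Call a distribution $\lambda$ on $\mathcal A$ *separating* for $i$ if $\sum_a\lambda_ad^a\ge c_0\mathbf 1$. Here $c_0>0$ is a sufficiently small constant, so in particular the uniform distribution is separating.

A *plan* for $i$ is a sampling rule with a stopping time $\sigma_i\le C_0B$, for some constant $C_0$. Each of its first $\min(\sigma_i,\lceil\log^2B\rceil)$ actions must be drawn, given the past, from a separating distribution. After $\sigma_i$, the plan continues with uniform actions.

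One plan for each hypothesis yields a policy $\pi$:

- If some posterior probability is at least $1-1/L$, stop and declare that hypothesis.
- Otherwise, let the plan of a most likely hypothesis choose the next action. Each plan sees only the samples that it requested itself.

**Lemma 3.** This policy has $\mathrm{Pe}\le1/L$ and
$$
V_\pi\le\sum_i\rho_i\,\mathbb E_i\big[\sigma_i+C\|Y_i^+\|_\infty\big]+C,
$$
where $\sigma_i$ and $Y_i$ are the stopping time and deficit of plan $i$ run alone under $H_i$.

We use two plans.

**The Gaussian plan.** Fix $\delta$ and put $B'=B-B^{3/4}$.

0. Take $\lceil\log^2B\rceil$ uniform actions and ignore their outcomes.
1. Follow an optimal strategy for $U^{\delta,B'}$, sampling in blocks of length $\lfloor\delta B'\rfloor$. Let $(\theta,x)$ be its final state.
2. Choose $t\in\Lambda$ with $t\ge\theta$. Bring the number of samples of each action $a$, counted from step 1, up to $\lceil B't_a\rceil$.
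3. Let $W'$ be the centered sum of the log-likelihood ratio vectors from steps 1 and 2, and put $y=B^{3/4}\mathbf 1-W'$. Choose $t'$ attaining $F(y)$, and take $\lceil t'_a\rceil$ samples of each action $a$.

**The layered plan.** For each distinct nonempty $\mathcal C_r$, averaging gives a representation $t^r$ with support exactly $\mathcal C_r$. Let $\Phi_r:E_r\to\mathbb R^{\mathcal C_r}$ be a linear right inverse of $t\mapsto\sum_gt_gd^g$. Choose $\varepsilon,\eta\in(0,1/2]$ so small that
$$
p^r(z)=\varepsilon\big(t^r+\Phi_r(z-\mathbf 1)\big)
$$
is nonnegative, with sum at most one, whenever $z\in E_r$ and $|z-\mathbf 1|\le\eta$.

The plan maintains a vector $y$, initially $B\mathbf 1$. A *level-$r$ move aimed at $z$* selects generator $g$ with probability $p^r_g(z)$, and nothing with the remaining probability. It then subtracts $\chi=X^g$ from $y$, with $\chi=0$ if nothing was selected. A sample is taken only when $g$ is an action. We have $\mathbb E\chi=\varepsilon z$ and $\chi\in E_{r-1}$ a.s. Fix a constant $b$ that always bounds $|\chi-\varepsilon z|+\varepsilon$.

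- *If $k_i<\infty$*, run stages $r=k_i,k_i-1,\dots,1$. A stage starts from a representation $y=uz$, initially with $u=B$ and $z=\mathbf 1$. It makes level-$r$ moves aimed at this fixed $z$. After $n$ moves, write $y=(u-n\varepsilon)z-W_n$. End the stage at the first $n\ge0$ with
$$
|W_n|+b\ge(\eta/k_i)(u-n\varepsilon).
$$
The next stage starts from $u'=u-n\varepsilon$ and $z'=y/u'$.

- *If $k_i=\infty$*, choose $r$ with $\mathcal Q_r=\mathcal C_r$. After $n$ moves, put $u_n=B-n\varepsilon$ and $z_n=y/u_n$. Stop if $u_n\le1$ or $|z_n-\mathbf 1|>\eta$. Otherwise make a level-$r$ move aimed at $z_n$.

**Theorem 2.** Both constructions are plans.

(a) The Gaussian plan satisfies
$$
\mathbb E\sigma\le TB+\big(\kappa_i^\delta+C\sqrt\delta+o(1)\big)\sqrt B,\qquad \mathbb E\|Y^+\|_\infty=O(B^{3/8}).
$$

(b) The layered plan satisfies
$$
\mathbb E\sigma\le TB+CB^{2^{-k_i}},\qquad \mathbb E\|Y^+\|_\infty\le CB^{2^{-k_i}}.
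$$

## 5. Asymptotic analysis and consequences

**Theorem 3 (main result).** Under Assumptions 1 and 2, the following hold as $L\to\infty$.

(a) The limit $\kappa_i=\lim_{\delta\to0}\kappa_i^\delta$ exists, $|\kappa_i-\kappa_i^\delta|\le C\delta^{1/4}$, and
$$
V^*=\sum_i\rho_i\Big(\frac{\log L}{D_i}+\kappa_i\sqrt{\log L}\Big)+o\big(\sqrt{\log L}\big).
$$
Moreover, $\kappa_i>0$ if $k_i=1$, and $\kappa_i=0$ otherwise.

(b) In every model, $-C\le\Delta(L)\le C(\log L)^{2^{-k}}$. The policy built from the layered plans attains the upper bound. If $k=\infty$, its cost is $V^*+O(1)$.

(c) If $k\le2$, then $\Delta(L)\asymp(\log L)^{2^{-k}}$.

*Proof.* Theorems 1(a) and 2(a) give, for every $\delta$,
$$
\kappa_i^\delta-C\delta^{1/4}\le\liminf\frac{R_i(B)}{\sqrt B}\le\limsup\frac{R_i(B)}{\sqrt B}\le\kappa_i^\delta+C\sqrt\delta .
$$
Hence $R_i(B)/\sqrt B$ has a limit $\kappa_i$, and $|\kappa_i-\kappa_i^\delta|\le C\delta^{1/4}$. Lemma 2 gives the lower half of the expansion. Lemma 3 and Theorem 2(a), followed by $\delta\to0$, give the upper half. The remaining claims follow from Theorems 1 and 2(b), through the same two lemmas. ∎

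Lemma 1(b) is therefore an exact criterion for the square-root term to vanish. By Lemma 1(c), part (b) recovers the bounded-gap conclusion of [13, Corollary 2] under a weaker condition.

**Corollary 1.** No model has a remainder of order strictly between $B^{1/4}$ and $B^{1/2}$, or strictly between $B^{1/8}$ and $B^{1/4}$. For $M\le4$, the remainder is bounded, or of exact order $B^{1/4}$, or of exact order $B^{1/2}$.

*Proof.* Combine Theorem 3 with Lemma 1(a). ∎

**Corollary 2.** The expansion and the bounds in Theorem 3 also hold for the minimum of $\mathbb E\tau$ subject to $\mathrm{Pe}\le1/L$.

*Proof.* This minimum is at least $V^*-1$, and the policies of Lemma 3 satisfy the constraint. ∎

## 6. Examples

### 6.1. A unique optimal design

If $\Lambda=\{t\}$, then $\Theta$ is a box, so the final value of $\theta$ in (1) is deterministic. Consequently,
$$
\kappa_i=\mathbb E\max_{w\in\Gamma}w\cdot G,\qquad G\sim N\Big(0,\sum_at_a\Sigma^a\Big).
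$$
With a single action, this is $D_i^{-3/2}\,\mathbb E\max_jG'_j$, where $G'\sim N(0,\Sigma^a)$ and $j$ ranges over the alternatives nearest to $H_i$. This is the form of the coefficient in [3].

### 6.2. Noisy search

Suppose that each action has at most two distinct observation laws across the hypotheses. Then $X^a$ is a random multiple of $d^a$, so $k=\infty$ by Lemma 1(c). The layered policy is therefore within $O(1)$ of optimal for noisy search with any family of queries. The noise may be asymmetric and may depend on the query. The corresponding result in [13, Section 6.2] assumes symmetry and monotonicity.

### 6.3. Models of every depth

Fix integers $k,\ell\ge1$. The hypotheses are $0$ and the elements of $J=\{*\}\cup J_1\cup\dots\cup J_k$, a disjoint union with $|J_s|=\ell$. Put $m=|J|$.

For $I\subseteq J$ and $x>0$, a *component* $(I,x)$ is a $\pm1$ bit $Z$. It has mean $\gamma=(1-e^{-2x})^{1/2}$ under the hypotheses in $I$ and is fair under all others. Under $H_0$, its log-likelihood ratio vector is $(x-Z\operatorname{artanh}\gamma)\mathbf 1_I$.

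An action of *type* $s\in\{1,\dots,k\}$ returns independent components. These are $(\{j\},1)$ for each $j\in J_s$, the component $(J\setminus J_s,1)$, and the additional components in one row of the table.

| Action | Additional components | Drift under $H_0$ |
|---|---|---|
| plain | $(J,1)$ | $2\cdot\mathbf 1$ |
| $(j,+)$, for $s\ge2$, $j\in J_{s-1}$ | $(\{j\},1)$ and $(J,1-1/m)$ | $2\cdot\mathbf 1+(e_j-\mathbf 1/m)$ |
| $(j,-)$, for $s\ge2$, $j\in J_{s-1}$ | $(J\setminus\{j\},1)$ and $(J,1/m)$ | $2\cdot\mathbf 1-(e_j-\mathbf 1/m)$ |

For each $j\in J$ there is also an *auxiliary* action. It returns a bit that is fair under $H_j$ and Bernoulli$(p)$ under every other hypothesis. Choose $p>0$ so small that the divergence of the fair law from Bernoulli$(p)$ exceeds $\log2$ and every divergence of every typed action. Assumptions 1 and 2 hold.

**Proposition 1.** This model has depth $k$. If $\ell=3$, then $\Delta(L)\asymp(\log L)^{2^{-k}}$.

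Taking $\ell=1$ shows that depth $M-2$ occurs. In particular, four hypotheses suffice for a remainder of order $(\log L)^{1/4}$. The next result shows that the restriction $k\le2$ in Theorem 3(c) is necessary.

**Proposition 2.** If $k=3$ and $\ell=1$, then $\Delta(L)=O((\log L)^{1/10})$.

## 7. Discussion and future work

All our results concern a fixed model with bounded log-likelihood ratios. They do not improve the rate–reliability bounds of [13] for growing $M$. For finite $k$, we do not show that our policies are within an additive constant of optimal.

For $3\le k<\infty$, we determine the worst order among models of depth $k$, but not the order in each model. Propositions 1 and 2 show why the depth cannot determine it. If the noise created by a correction is recurrent, a policy can wait for that noise to cancel. If it is transient, waiting does not help. A complete classification of these models remains open.

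## Appendix: Proofs

We use the Goldman–Tucker theorem [4]: a solvable linear program in standard form has a primal–dual optimal pair in which each variable is either positive or has positive reduced cost. It gives $w^\circ\in\Gamma$ whose reduced costs
$$
s_a=1-w^\circ\cdot d^a,\qquad s_j=w^\circ_j
$$
vanish exactly on $\mathcal C_1$. In particular, every representation supported in $\mathcal C_1$ is optimal.

### A.1. Proof of Lemma 1

(a) If $\mathcal C_r\neq\emptyset$ and $E_r=E_{r-1}$, then $\mathcal Q_r=\mathcal C_r$, and the recursion is constant from then on. So finite depth forces $M-1>\dim E_1>\dots>\dim E_{k_i}\ge1$.

(b) Complementary slackness gives $\Gamma-\Gamma\subseteq E_1^\perp$. Conversely, $w^\circ+v\in\Gamma$ for all small $v\in E_1^\perp$. Hence $\Gamma-\Gamma$ spans $E_1^\perp$. An action in $\mathcal C_1$ therefore lies in $\mathcal Q_1$ exactly when $w\cdot X^a$ does not depend on $w\in\Gamma$. Every index in $\mathcal C_1$ lies in $\mathcal Q_1$. This proves (b).

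(c) If $k_i=\infty$, take for $\mathcal C$ the eventual value of $\mathcal C_r$. Conversely, for $\mathcal C$ as in the statement, $\mathcal C\subseteq\mathcal C_r$ implies $\mathcal C\subseteq\mathcal Q_r$, and hence $\mathcal C\subseteq\mathcal C_{r+1}$. If $\Gamma$ is a point, then $E_1=\mathbb R^J$, so $\mathcal C=\mathcal C_1$ works.

The number $D_i$ always lies between the two sides of (3). Under (3), a maximizer $\lambda$ of the right side therefore attains $D_i$. Let $J'=\{j:\sum_a\lambda_ad^a_j=D_i\}$. All hypotheses in $J'$ have the same law under each action used by $\lambda$. Otherwise, by strict convexity of the divergence, a mixture of two of them would give a value below $D_i$.

The representation corresponding to $\lambda$ has support $\operatorname{supp}\lambda\cup(J\setminus J')$. Its span contains $\mathbf 1$ and every $e_j$ with $j\notin J'$. It thus contains all vectors that are constant on $J'$, including $X^a$ for $a\in\operatorname{supp}\lambda$. ∎

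### A.2. Proof of Lemma 2

Take a policy of finite cost with declaration $\hat\imath$. Under $H_i$, let $y_i=\|(B\mathbf 1-S_\tau)^+\|_\infty$. A change of measure gives
$$
L\,\mathrm{Pe}=\sum_i\mathbb E_i\Big[1_{\{\hat\imath=i\}}\sum_{j\ne i}\rho_je^{B-S_{\tau,j}}\Big]\ge\rho_{\min}\sum_i\mathbb E_i\big[1_{\{\hat\imath=i\}}(e^{y_i}-1)\big].
$$
Since $\frac12\rho_{\min}(e^y-1)\ge Ky-C$ for $y\ge0$,
$$
\tfrac12L\,\mathrm{Pe}\ge K\sum_i\rho_i\mathbb E_i[y_i1_{\{\hat\imath=i\}}]-C .
$$
Under $H_i$, the process $e^{-S_{n,j}}$ is a nonnegative martingale with mean one. The maximal inequality gives $\mathbb E_i\sup_n(-S_{n,j})^+\le1$. Therefore
$$
\mathbb E_i[y_i1_{\{\hat\imath\ne i\}}]\le B\,\mathbb P_i(\hat\imath\ne i)+M .
$$
For $L\ge2KB$, the other half of $L\,\mathrm{Pe}$ is thus at least $K\sum_i\rho_i\mathbb E_i[y_i1_{\{\hat\imath\ne i\}}]-C$. Adding $\mathbb E\tau$ to the two halves proves the lemma. ∎

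### A.3. Proof of Lemma 3

The stopping rule gives $\mathrm{Pe}\le1/L$. For the analysis, let sampling continue after $\tau$. Work under $H_i$, write $\rho_j(n)$ for the posterior probabilities, and put
$$
\Psi_n=\sum_{j\ne i}\sqrt{\rho_j(n)/\rho_i(n)} .
$$
Action $a$ multiplies the conditional mean of the $j$th term by $\int\sqrt{q_i^aq_j^a}\le1$.

Suppose a step is separating for the current most likely hypothesis $l$. For each $j\ne l$, it uses an action with $q_l^a\ne q_j^a$ with probability at least $c_0/\xi$. If $l=i$, every term of $\Psi_n$ contracts in conditional mean. If $l\ne i$, the largest term does. So there is a constant $\alpha<1$ such that $\alpha^{-n'}\Psi_n$ is a supermartingale, where $n'$ counts the separating steps among the first $n$.

By the definition of a plan,
$$
n'\ge\max\{\min(n,\log^2B),\ n-MC_0B\}.
$$
Hence $\sum_n\mathbb E\Psi_n\le C+CB\alpha^{\log^2B}\le C$. A plan other than $i$ is in charge only when $\Psi_n\ge1$. The total number $N'$ of such steps therefore satisfies $\mathbb EN'\le C$.

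The plan in charge is selected before each sample is drawn. Thus the samples seen by plan $i$ have the same law as when it runs alone. Let $\nu$ be the time at which it reaches $\sigma_i$. Then
$$
\log^+(\sqrt L\,\Psi_\nu)\le C\big(1+\|Y_i^+\|_\infty+N'\big).
$$
After $\nu$, every step of plan $i$ is separating. The policy has stopped once $\Psi_n\le L^{-1/2}$, because $1-\rho_i(n)\le\Psi_n^2$.

Let $N''$ count the steps of plan $i$ after $\nu$ and before stopping. Optional stopping and Markov's inequality give
$$
\mathbb P(N''>n\mid\mathcal F_\nu)\le\min\{1,\alpha^n\sqrt L\,\Psi_\nu\}.
$$
Summing over $n$ yields $\mathbb EN''\le C(1+\mathbb E\|Y_i^+\|_\infty)$. Finally, $\tau\le\sigma_i+N'+N''$. ∎

### A.4. Proof of Theorem 1

**Basic identities.** Let $N_a$ be the number of uses of action $a$ up to $\sigma$. Put $N_j=(-Y_j)^+$ and $W=S_\sigma-\sum_aN_ad^a$. Then $\mathbb EW=0$, $\mathbb E|W|^2\le C\,\mathbb E\sigma$, and
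$$
B\mathbf 1=\sum_gN_gd^g+W+Y^+. \tag{4}
$$
Define
$$
N_r^{\rm out}=\|Y^+\|_\infty+\sum_{g\notin\mathcal C_r}N_g,\qquad N_r^{\rm loud}=\sum_{a\in\mathcal C_r\setminus\mathcal Q_r}N_a .
$$
Taking the inner product of (4) with $w^\circ$ gives
$$
\sigma=TB+\sum_gs_gN_g-w^\circ\cdot W-w^\circ\cdot Y^+,\qquad\text{so}\qquad R\ge c\,\mathbb EN_1^{\rm out}\ge0. \tag{5}
$$
For every $w\in\Gamma$, we also have $\sigma\ge\sum_aN_a\,w\cdot d^a\ge TB-w\cdot Y^+-w\cdot W$ pathwise. Therefore
$$
R\ge\mathbb E\,h(-W). \tag{6}
$$
In both parts, it suffices to consider a sequence $B\to\infty$ and rules with $R=O(\sqrt B)$. Then $\mathbb E\sigma=O(B)$, and $W/\sqrt B$ is bounded in $L^2$.

**Part (a).** By (4) and (5), the vector $N/B=(N_a/B)_a$ satisfies the constraints defining $\Lambda$ up to $o_P(1)$. By compactness, with probability tending to one there is $t\in\Lambda$ with $\|N/B-t\|_\infty\le\delta$. Call this event $\mathcal E$.

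Realize the samples of each action as an i.i.d. sequence, divided into blocks of length $n_B=\lfloor\delta B\rfloor$. A block is *opened* when its first sample is requested. We build a strategy for $U^{\delta,B}$, starting from $(\theta,x)=(0,0)$.

When a block of $a$ is opened and $a$ is available, *count* the block: add $\delta e_a$ to $\theta$ and add its value $\zeta^a$ to $x$. Otherwise leave $(\theta,x)$ unchanged. An unavailable action never becomes available again, so the counted blocks form an initial segment for each action. After $\sigma$, count further blocks of available actions until none remains. Let $(\theta^f,x^f)$ be the final state.

Each counted block is independent of everything opened before it. Thus $U^{\delta,B}(\theta,x)$ is a submartingale along the counted blocks, and (2) gives
$$
\mathbb Eh(x^f)\ge\kappa_i^\delta-o(1). \tag{7}
$$

We next compare $\theta^f$ with $t$ on $\mathcal E$. Let $\theta$ be the state at time $\sigma$. For large $B$,
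$$
\theta_a\le\delta\lceil N_a/n_B\rceil\le t_a+3\delta\quad\text{for every }a .
$$
If every opened block of $a$ was counted, then $\theta_a\ge N_a/B\ge t_a-\delta$.

Otherwise $\theta+\delta e_a\notin\Theta$. The polytope $\Theta$ is downward closed in the nonnegative orthant. It is therefore cut out there by finitely many inequalities $f\cdot\theta\le b_f$ with $f\ge0$. One of them satisfies
$$
f\cdot(\theta+\delta e_a)>b_f\ge\max(f\cdot\theta,\ f\cdot t).
$$
This forces $f_a>0$ and $f_a(t_a-\theta_a-\delta)\le3\delta\|f\|_1$.

In both cases $|\theta_a-t_a|\le C\delta$. Since $\theta^f\ge\theta$ and $\sum_a\theta_a^f\le T=\sum_at_a$, it follows that $|\theta^f-t|\le C\delta$.

On $\mathcal E$, the vectors $-W$ and $\sqrt B\,x^f$ are thus sums, over $a$, of the same centered walks evaluated at different indices. These indices are at most $(T+1)B$ and differ by at most $C\delta B$. Cover the index range by $O(1/\delta)$ intervals of length $C\delta B$. By Doob's inequality, the oscillation on each interval has fourth moment at most $C\delta^2B^2$. The largest oscillation therefore has mean at most $C\delta^{1/4}\sqrt B$.

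The complement of $\mathcal E$ contributes $o(1)$ by the Cauchy–Schwarz inequality. Hence
$$
\mathbb E\big|x^f+W/\sqrt B\big|\le C\delta^{1/4}+o(1).
$$
Together with (6) and (7), this proves (a).

**Part (b).** Let $\Pi_r$ be the orthogonal projection onto $E_r^\perp$. We need four estimates, for $r\le k_i$.

First, projecting (4) gives
$$
|\Pi_rW|\le CN_r^{\rm out}. \tag{8}
$$

Second, for $x\ge1$,
$$
\mathbb E|\Pi_rW|\ge c\sqrt x\;\mathbb P(N_r^{\rm loud}\ge x)^{3/2}. \tag{9}
$$
To see this, consider the samples whose actions have $\Pi_rX^a$ nonconstant. They include all samples counted by $N_r^{\rm loud}$. Stop the projected noise martingale at $\sigma$ or at the $\lceil x\rceil$th such sample, whichever comes first, and call its value $W^*$. Then $\mathbb E|W^*|^2\ge cx\,\mathbb P(N_r^{\rm loud}\ge x)$. Burkholder's inequality gives $\mathbb E|W^*|^4\le Cx^2$. Optional sampling and Hölder's inequality now give (9):
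$$
\mathbb E|\Pi_rW|\ge\mathbb E|W^*|\ge\frac{(\mathbb E|W^*|^2)^{3/2}}{(\mathbb E|W^*|^4)^{1/2}} .
$$

Third, suppose $\mathcal C_{r+1}=\emptyset$. Farkas' lemma gives $v$ with $v\cdot\mathbf 1=-1$ and $v\cdot d^g\ge0$ on $\mathcal Q_r$. By (4),
$$
B\le C\big(N_r^{\rm loud}+N_r^{\rm out}+|W|\big). \tag{10}
$$

Fourth, suppose $\mathcal C_{r+1}\ne\emptyset$. Apply the Goldman–Tucker theorem, with zero objective, to the representations supported in $\mathcal Q_r$. It gives $v$ with $v\cdot\mathbf 1=0$, with $v\cdot d^g=0$ on $\mathcal C_{r+1}$, and with $v\cdot d^g\ge1$ on $\mathcal Q_r\setminus\mathcal C_{r+1}$. By (4),
$$
\sum_{g\in\mathcal Q_r\setminus\mathcal C_{r+1}}N_g+v\cdot W\le C\big(N_r^{\rm loud}+N_r^{\rm out}\big). \tag{11}
$$

Let $k_i=1$, and suppose $R=o(\sqrt B)$ along a sequence. By (5) and (8), $\mathbb E|\Pi_1W|=o(\sqrt B)$. Then (9) gives $N_1^{\rm loud}=o_P(B)$, contradicting (10).

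Let $k_i=2$, and suppose $R=o(B^{1/4})$ along a sequence. The same argument gives $N_1^{\rm loud}+N_1^{\rm out}=o_P(\sqrt B)$. By (11) with $r=1$, we have $(v\cdot W)^+=o_P(\sqrt B)$. Since $W/\sqrt B$ is centered and bounded in $L^2$,
$$
\mathbb E|v\cdot W|=2\,\mathbb E(v\cdot W)^+=o(\sqrt B).
$$
Using (11) again,
$$
N_2^{\rm out}=N_1^{\rm out}+N_1^{\rm loud}+\sum_{g\in\mathcal Q_1\setminus\mathcal C_2}N_g=o_P(\sqrt B).
$$
Now (8) and the $L^2$ bound give $\mathbb E|\Pi_2W|=o(\sqrt B)$. By (9), $N_2^{\rm loud}=o_P(B)$. This contradicts (10) with $r=2$. ∎

### A.5. Proof of Theorem 2

**Part (a).** The initial actions are uniform. Since $|W'|\le CB$, the total length is at most $CB$. So the construction is a plan.

At the end of step 1 no action is available, so $t_a-\theta_a<\delta$ for all $a$. Step 2 therefore takes at most $\delta B'+T/\delta+1$ samples of each action. By (2) and the Lipschitz property of $h$,
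$$
\mathbb Eh(-W')\le\big(\kappa_i^\delta+C\sqrt\delta+o(1)\big)\sqrt B,\qquad \mathbb E|W'|^2\le CB .
$$

Every vertex of $P$ outside $\Gamma$ has $w\cdot\mathbf 1\le T-c$. Thus $F(u\mathbf 1+x)=Tu+h(x)$ whenever $|x|\le c'u$, for a small constant $c'$. Since $F$ and $h$ are Lipschitz, for all $u>0$ and all $x$,
$$
F(u\mathbf 1+x)\le Tu+h(x)+C|x|^2/u .
$$
It follows that $\mathbb EF(y)\le TB^{3/4}+\mathbb Eh(-W')+O(B^{1/4})$. The bound on $\mathbb E\sigma$ follows from
$$
\sigma\le\lceil\log^2B\rceil+TB'+F(y)+2|\mathcal A| .
$$

Apart from the contribution of step 0, the deficit after step 2 is at most $y$. The drift of step 3 is at least $y$. So $\|Y^+\|_\infty$ is at most $\xi\lceil\log^2B\rceil$ plus the norm of the centered sum from step 3. That norm has mean at most $C(1+\mathbb EF(y))^{1/2}=O(B^{3/8})$.

**Part (b).** For an admissible aim $z$, we have $\sum_ap^r_a(z)d^a\ge\varepsilon z\ge(\varepsilon/2)\mathbf 1$. Given that a move takes a sample, its action therefore has a separating distribution. We check below that all aims are admissible and that there are at most $B/\varepsilon$ moves.

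Let $y_{\rm end}$ be the final value of $y$. Selecting an index only increases $y$, so $Y\le y_{\rm end}$. Reduced costs vanish on $\mathcal C_1$, so the probability that a move takes a sample equals $w^\circ\cdot\mathbb E\chi$. Summing over the moves gives
$$
\mathbb E\sigma=TB-w^\circ\cdot\mathbb Ey_{\rm end}. \tag{12}
$$
It remains to show that $\mathbb E|y_{\rm end}|\le CB^{2^{-k_i}}$.

*Finite depth.* Suppose stage $r$ starts with $u>0$, $z\in E_r$ and $|z-\mathbf 1|\le(k_i-r)\eta/k_i$. Then $W_n$ is a martingale in $E_{r-1}$. If the stage ends at $n\ge1$, then
$$
|W_n|\le|W_{n-1}|+b-\varepsilon<\frac{\eta}{k_i}\big(u-(n-1)\varepsilon\big)-\varepsilon\le\frac{\eta}{k_i}u' .
$$
Hence $u'>0$, $z'\in E_{r-1}$ and $|z'-z|\le\eta/k_i$. These conclusions are immediate if $n=0$. The hypothesis therefore passes to the next stage. Since $u$ stays positive, there are at most $B/\varepsilon$ moves in total.

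The stopping condition gives $u'\le C(|W_n|+b)$. Since $n\le u/\varepsilon$, conditionally on the start of the stage,
$$
\mathbb Eu'\le C(1+\sqrt u).
$$
Applying Jensen's inequality through the $k_i$ stages gives $\mathbb E|y_{\rm end}|\le CB^{2^{-k_i}}$.

The argument also allows the plan to start at any stage $r$ from $y=u\mathbf 1+x$, provided $x\in E_{r-1}$ and $|x|\le\eta u/k_i$. Take $z=\mathbf 1$ and $W_0=-x$. This gives
$$
\mathbb E|y_{\rm end}|\le C\big(1+\sqrt u+|x|\big)^{2^{1-r}}. \tag{13}
$$

*Infinite depth.* Here $\chi\in E_r$ a.s., and
$$
z_{n+1}=z_n-\frac{\chi-\varepsilon z_n}{u_{n+1}} .
$$
Thus $z_n$ is a martingale in $E_r$, and the stopping rule keeps every aim admissible. The plan stops with $u_{\rm end}\geq1/2$, so it makes at most $B/\varepsilon$ moves.

For $v>1$, the squared increment bounds over the moves with $u_{n+1}\ge v$ sum to at most $C/v$. Azuma's inequality, applied to each coordinate, gives $\mathbb P(u_{\rm end}\ge v)\le Ce^{-cv}$. Since $|y_{\rm end}|\le C(1+u_{\rm end})$, we obtain $\mathbb E|y_{\rm end}|\le C$. ∎

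### A.6. Proof of Proposition 1

Under $H_j$ with $j\in J$, the $j$th auxiliary action is optimal by itself. Its log-likelihood ratio vector is a multiple of $\mathbf 1$. Hence $k_j=\infty$.

Under $H_0$, the vector $w=\mathbf 1/(2m)$ is dual optimal and strictly positive. Its constraints are tight exactly for the typed actions. Opposite steering actions have average drift $2\cdot\mathbf 1$, so $\mathcal C_1$ consists of all typed actions. Let
$$
\mathcal V_s=\operatorname{span}\big(\{\mathbf 1\}\cup\{e_j:j\in J_1\cup\dots\cup J_s\}\big).
$$
The drifts of types at most $s$ span $\mathcal V_{s-1}$. An action of type $s$ has $X^a\in\mathcal V_s$ a.s., but $X^a\notin\mathcal V_{s-1}$ with positive probability. By induction, $\mathcal C_r$ consists of the types at most $k+1-r$. Thus $k_0=k$.

Now let $\ell=3$. By Lemma 2 and Theorem 3(b), it suffices to rule out $R=o(B^{2^{-k}})$ along a sequence under $H_0$. In that case, (5) gives $N_1^{\rm out}=o_P(B^{2^{-k}})$. Here $N_1^{\rm out}$ bounds both $\|Y\|_\infty$ and the number of auxiliary samples.

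Let $n_s$ be the number of samples of type $s$, with $n_{k+1}=0$. For $j\in J_s$, the difference $X_j-X_*$ vanishes for all types other than $s$ and $s+1$. For type $s$, it equals $\beta(Z'-Z_j)$, where $\beta=\operatorname{artanh}\sqrt{1-e^{-2}}$ and $Z',Z_j$ are independent fair bits.

Summing $(Z'-Z_j)_{j\in J_s}$ over the samples of type $s$ defines a centered three-dimensional lattice walk $\omega_s$ with nonsingular covariance. It satisfies
$$
|\omega_s(n_s)|\le C\big(n_{s+1}+N_1^{\rm out}\big). \tag{14}
$$

For such a walk, $\sup_z\mathbb P(\omega_s(n)=z)\le Cn^{-3/2}$ [15]. For $r\ge1$, the expected number of visits after time $x$ to the ball of radius $2r$ is therefore at most $Cr^3/\sqrt x$. By Chebyshev's inequality, a visit to the ball of radius $r$ produces at least $cr^2$ expected visits to the larger ball. Hence
$$
\mathbb P\Big(\min_{n\ge x}|\omega_s(n)|\le r\Big)\le Cr/\sqrt x .
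$$
Consequently, $|\omega_s(n_s)|=o_P(\sqrt x)$ with $x\to\infty$ implies $n_s=o_P(x)$.

Downward induction in (14) now gives $n_s=o_P(B^{2^{1-s}})$ for every $s$. Thus $\sigma=o_P(B)$, contradicting $B\le\xi\sigma+\|Y^+\|_\infty$. ∎

### A.7. Proof of Proposition 2

Write $J=\{*,1,2,3\}$, so that $E_2=\operatorname{span}(\mathbf 1,e_1)$ and $E_1=\operatorname{span}(\mathbf 1,e_1,e_2)$. Put $u=B^{3/4}$ and $y=B\mathbf 1-S$. The notation $\tilde O$ hides powers of $\log B$. Begin the plan for $H_0$ as follows.

1. Take $\lfloor(B-u)/2\rfloor$ plain samples of type 1.
2. Take $\lfloor|y_1-y_*|\rfloor$ samples of the type-2 steering action whose drift moves $y_1-y_*$ toward zero.
3. Take plain samples of type 2 until $y_2=y_*$, but take at most $\lfloor u/4\rfloor$ of them.

End the plan immediately if, within one of these steps, the norm of the centered sum exceeds $\log B$ times the square root of that step's maximal length. By Azuma's inequality, this has probability $O(B^{-2})$. It contributes $o(1)$ to $\mathbb E|y_{\rm end}|$.

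Otherwise, after step 2,
$$
y_*=u+\tilde O(B^{1/2}),\qquad |y_1-y_*|+|y_2-y_*|=\tilde O(B^{1/4}),\qquad y_3=y_* .
$$
During step 3, $(y_2-y_*)/(2\beta)$ is a lazy simple random walk on $\mathbb Z$. By the reflection principle, it fails to reach zero with probability $\tilde O(B^{1/4}/\sqrt u)=\tilde O(B^{-1/8})$. At the end of step 3, we have $y=y_*\mathbf 1+x$ with $y_*\in[u/3,2u]$, $x\in E_1$ and $|x|=\tilde O(\sqrt u)$.

If the walk reached zero, then $x\in E_2$, and we continue with the layered plan from stage 3. Otherwise we continue from stage 2. By (13),
$$
\mathbb E|y_{\rm end}|=\tilde O\big(u^{1/8}+B^{-1/8}u^{1/4}\big)=\tilde O(B^{3/32}).
$$
Every typed action is separating and belongs to $\mathcal C_1$, so this is a plan and (12) applies. Use the layered plans for the other hypotheses, which have infinite depth. Lemma 3 completes the proof, since $3/32<1/10$. ∎

## References

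1. Balsubramani, A. (2026). Instance-dependent sequential limits as an exact information ledger. arXiv:2610.42133.
2. Chernoff, H. (1959). Sequential design of experiments. *Ann. Math. Statist.* **30** 755–770.
3. Dragalin, V. P., Tartakovsky, A. G. and Veeravalli, V. V. (2000). Multihypothesis sequential probability ratio tests II: Accurate asymptotic expansions for the expected sample size. *IEEE Trans. Inform. Theory* **46** 1366–1383.
4. Goldman, A. J. and Tucker, A. W. (1956). Theory of linear programming. In *Linear Inequalities and Related Systems* 53–97. Princeton Univ. Press.
5. Jasin, S. and Kumar, S. (2012). A re-solving heuristic with bounded revenue loss for network revenue management with customer choice. *Math. Oper. Res.* **37** 313–345.
6. Kartik, D., Nayyar, A. and Mitra, U. (2019). Fixed-horizon active hypothesis testing. arXiv:1911.06912.
7. Keener, R. (1984). Second order efficiency in the sequential design of experiments. *Ann. Statist.* **12** 510–532.
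8. Lalley, S. P. and Lorden, G. (1986). A control problem arising in the sequential design of experiments. *Ann. Probab.* **14** 136–172.
9. Lin, Z., Nguyen, H. N., Xu, J. and Ruchkin, I. (2026). Finite-sample analysis of elimination in active hypothesis testing. arXiv:2605.01039.
10. Liu, J. and Song, Y. (2026). Sequential multiple testing: A second-order asymptotic analysis. arXiv:2603.04685.
11. Lorden, G. (1967). Integrated risk of asymptotically Bayes sequential tests. *Ann. Math. Statist.* **38** 1399–1422.
12. Mandelbaum, A. and Vanderbei, R. J. (1981). Optimal stopping and supermartingales over partially ordered sets. *Z. Wahrsch. Verw. Gebiete* **57** 253–264.
13. Naghshvar, M. and Javidi, T. (2013). Active sequential hypothesis testing. *Ann. Statist.* **41** 2703–2738.
14. Nitinawarat, S., Atia, G. K. and Veeravalli, V. V. (2013). Controlled sensing for multihypothesis testing. *IEEE Trans. Automat. Control* **58** 2451–2464.
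15. Spitzer, F. (1976). *Principles of Random Walk*, 2nd ed. Springer.
16. Sturm, J. F. (2000). Error bounds for linear matrix inequalities. *SIAM J. Optim.* **10** 1228–1248.
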